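\documentclass[a4paper,10pt,authoryear]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}

\begin{document}
\begin{frontmatter}
\title{Steady States in Ideal Distillation Columns with Multiple Feeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine for how many components the equilibrium-stage model of a
distillation column, with prescribed molar flows and constant relative
volatilities, always has a unique steady state. Uniqueness is classical for two
components. Using invariant cones, we prove it for three, with arbitrary
stages, feeds and side streams. The proof covers every ideal ternary mixture in
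which one component is always the most volatile or always the least volatile.
For four or more components uniqueness is false: we construct an adiabatic
column with six stages and at least three steady states. A second construction,
which uses intermediate heating and cooling, needs only two feeds and allows
the volatilities to be arbitrarily close to one another.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Distillation is the standard industrial method of separating liquid mixtures,
and the design and control of columns rest on the equilibrium-stage model
\citep{skogestad1997}. A basic question about this model is whether the feeds
and the operating flows determine the products. If they do not, the separation
that a column delivers may depend on how it was started, and the output of a
simulation may depend on the initial guess.

We consider the classical form of the model, known as constant molar overflow,
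in which the liquid and vapor flows between the stages are given and the
compositions are unknown. \citet{rosenbrock1962} proved that the steady state
is unique when the mixture has two components. \citet{doherty1982} established
uniqueness and stability for homogeneous mixtures in two cases: two components
with any number of stages, and any number of components with a single stage.
Later uniqueness results include energy balances for a single stage
\citep{lucia1986} and for binary columns \citep{sridhar1989}, or treat many
components when the temperatures are prescribed in place of the flows
\citep{sridhar1990}.

Multiple steady states are also well documented, but the known examples use
features that lie outside the ideal model. Those of \citet{magnussen1979},
\citet{bekiaris1993} and \citet{bekiaris1996} involve azeotropic mixtures.
Those of \citet{jacobsen1991} come from specifying mass flows in place of molar
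flows, or from the energy balance. Those of \citet{chavez1986} involve
interlinked columns. This leaves the case of one column with several stages,
prescribed molar flows, and an ideal mixture of three or more components. To
our knowledge, neither a proof of uniqueness nor a counterexample has been
published for this case, even when the relative volatilities are constant.

This paper shows that the answer changes between three and four components. Our
first result is that a ternary column has exactly one steady state. The number
of stages, the feeds, the side streams, the flows and the pressures are
arbitrary. Besides ideality, we require only that the same component be the
most volatile throughout, or the least volatile throughout.

Our second result is a counterexample with four components and constant
relative volatilities. It has six adiabatic stages, each receiving a partly
vaporized feed, and at least three steady states. These persist under small
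changes of the data. Thus constant relative volatilities guarantee uniqueness
in every column if and only if there are at most three components.

The volatilities in that example are far apart, so one might suspect that
multiplicity needs an extreme mixture. Our third result shows that it does not,
if intermediate stages may be heated or cooled. Two feeds then suffice for
every quaternary mixture whose middle pair is closer in volatility than each of
its two outer pairs.

The uniqueness proof uses order in place of a contraction estimate, in the
tradition of the theory of operators that preserve a cone
\citep{krasnoselskii1964}. With two components, phase equilibrium is an
increasing function of one variable, and this is the property behind
Rosenbrock's theorem. With three it still preserves a partial order, but two
compositions need not be comparable. We show that a difference between
incomparable compositions retains enough of its sign pattern to be followed
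through the column in one pass.

The counterexamples combine three known tools. The component balances are
linear once the stage temperatures are fixed, as in the method of
\citet{thiele1933}. Their solution is the potential of a chain of resistors
\citep[see][]{doyle1984}. Finally, a Jacobian determinant of the wrong sign
forces several solutions by degree theory, an argument familiar from reaction
networks \citep{conradi2017}. The work lies in finding a column for which that
sign is wrong.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:three} treats three
components and Section~\ref{sec:four} treats four or more.
Section~\ref{sec:con} discusses what remains open. The proofs are in the
appendices.

\section{The Model}
\label{sec:model}

A column has stages $k=1,\dots,n$, numbered from the bottom, and processes
components $i=1,\dots,c$. The liquid and the vapor on stage $k$ have
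compositions $x_k$ and $y_k$ in the simplex
$\Delta=\{x\in\R_+^c:\sum_i x_i=1\}$. The stage sends liquid down at rate $L_k$
and vapor up at rate $V_k$, so $L_1$ is the bottom product and $V_n$ is the top
product. Side streams remove liquid at rate $U_k$ and vapor at rate $W_k$.
Component $i$ is fed to the stage at rate $f_{k,i}$. We write
$f_k=(f_{k,i})_i$ and $F_k=\sum_i f_{k,i}$, and we set $L_{n+1}=V_0=0$.

\begin{assumption}
\label{as:flow}
For every $k$ we have $L_k,V_k>0$, $U_k,W_k,f_{k,i}\ge0$, and
\[
  L_k+U_k+V_k+W_k=L_{k+1}+V_{k-1}+F_k .
\]
\end{assumption}

The mixture is ideal in the sense that the ratio of the vapor and liquid mole
fractions of a component depends on the temperature of the stage but not on its
composition.

\begin{assumption}
\label{as:ideal}
For every $k$ there are positive, continuous, strictly increasing functions
$K_{k,1},\dots,K_{k,c}$ on an interval $[T_k^-,T_k^+]$ with
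$K_{k,i}(T_k^-)\le1\le K_{k,i}(T_k^+)$ for all $i$.
\end{assumption}

Each $x\in\Delta$ then has a unique bubble point $T$ on stage $k$, defined by
$\sum_iK_{k,i}(T)x_i=1$, and $T$ is continuous in $x$. The vapor in equilibrium
with $x$ is $Y_k(x)=(K_{k,i}(T)x_i)_i$. A \emph{steady state} is a point
$(x_1,\dots,x_n)\in\Delta^n$ such that, with $y_k=Y_k(x_k)$,
\begin{equation}
\label{eq:bal}
  (L_k+U_k)x_k+(V_k+W_k)y_k=L_{k+1}x_{k+1}+V_{k-1}y_{k-1}+f_k,
  \qquad 1\le k\le n .
\end{equation}

Raoult's law is the case in which $K_{k,i}(T)$ is the vapor pressure of
component $i$ divided by the pressure on stage $k$. A mixture has
\emph{constant relative volatilities} $\alpha_1,\dots,\alpha_c>0$ if, after a
change of temperature scale, $K_{k,i}(T)=\alpha_iT$. In that case
\begin{equation}
\label{eq:crv}
  y_{k,i}=\frac{\alpha_ix_{k,i}}{\sum_j\alpha_jx_{k,j}} .
\end{equation}
A reboiler or a partial condenser is an ordinary stage. A total condenser is a
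top stage with $K_{n,i}(T)=T$ for all $i$, so that $y_n=x_n$.

Assumption~\ref{as:flow} allows any stage to be heated or cooled. Without
heating, cooling or side streams, constant molar overflow means that
\begin{equation}
\label{eq:adia}
  L_k-L_{k+1}=q_kF_k,\qquad V_k-V_{k-1}=(1-q_k)F_k,\qquad 1\le k\le n,
\end{equation}
where $q_k\in[0,1]$ is the liquid fraction of the feed to stage $k$. We call
such a column \emph{adiabatic}.

\section{Three Components}
\label{sec:three}

Our uniqueness theorem needs one further condition.

\begin{assumption}
\label{as:order}
There is a component $j$ such that $K_{k,j}(T)\ge K_{k,i}(T)$ for all $k$, $i$
and $T$, or there is one such that $K_{k,j}(T)\le K_{k,i}(T)$ for all $k$, $i$
and $T$.
\end{assumption}

This holds for constant relative volatilities. It also holds under Raoult's law
when the vapor pressure curves do not cross in the operating range. The curves
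of the components other than $j$ are in fact allowed to cross.

\subsection{An Order Preserved by Phase Equilibrium}

Let $c=3$ and let component 3 be the most volatile. Differences of compositions
lie in the plane $H=\{z\in\R^3:z_1+z_2+z_3=0\}$. Define
\[
  \cP=\{z\in H:z_1\ge0,\ z_2\ge0\}\setminus\{0\},\qquad
  \cM=\{z\in H:z_1>0>z_2\}.
\]
The sets $\cP$, $-\cP$, $\cM$ and $-\cM$ partition $H\setminus\{0\}$, and each
is closed under addition and under multiplication by positive numbers. The cone
$\cP$ defines a partial order, and $\pm\cM$ are the differences of incomparable
compositions.

\begin{lemma}
\label{lem:stage}
Let $c=3$, let Assumption~\ref{as:ideal} hold, and suppose that
$K_{k,3}\ge\max\{K_{k,1},K_{k,2}\}$. For $x,x'\in\Delta$ put $\xi=x'-x$ and
$\eta=Y_k(x')-Y_k(x)$.
\begin{enumerate}
\item[(i)] If $\xi\in\cP$ then $\eta\in\cP$, and if $\xi\in-\cP$ then
  $\eta\in-\cP$.
\item[(ii)] If $\xi_1>0$ or $\xi_2<0$, then $\xi_1$ and $\eta_1$ are both
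  positive, or $\xi_2$ and $\eta_2$ are both negative.
\end{enumerate}
\end{lemma}

Part (i) says that phase equilibrium is an increasing map. Part (ii) says that
a difference in $\cM$ can lose one of its two signs on a stage, but not both.

\subsection{Existence and Uniqueness}

Given two steady states, we follow their difference from the bottom of the
column to the top. Lemma~\ref{lem:stage} prevents it from ever vanishing,
whereas the overall material balance forces it to vanish at the top. This gives
the following theorem.

\begin{thm}
\label{thm:three}
If Assumptions~\ref{as:flow} and \ref{as:ideal} hold, the column has a steady
state. If in addition $c\le3$ and Assumption~\ref{as:order} holds, the steady
state is unique.
\end{thm}

The feeds cancel when two steady states are subtracted. This is why their
number, positions and compositions play no role.

\section{Four or More Components}
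\label{sec:four}

In this section the relative volatilities are constant and there are no side
streams. A column is then specified by the volatilities $\alpha$, the feeds $f$
and the liquid flows $L$, because Assumption~\ref{as:flow} gives
\begin{equation}
\label{eq:V}
  V_k=L_{k+1}-L_1+F_1+\dots+F_k .
\end{equation}

\subsection{An Adiabatic Column}

\begin{thm}
\label{thm:six}
Let $c=4$ and $\alpha=(\Theta,3,1/3,1/\Theta)$. For every sufficiently large
$\Theta$ there is an adiabatic column with six stages, and with $F_k>0$ and
$0<q_k<1$ for all $k$, that has at least three steady states. The same is true
of all columns with nearby data $(\alpha,f,L)$.
\end{thm}

The mechanism is as follows. The lightest component acts as a carrier gas and
the heaviest as a solvent. Component 3 enters at the bottom and component 2 at
the top. The middle of the column turns back almost all of both, so that only a
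small flow $P$ of component 3 reaches the top and a small flow $Q$ of component
2 reaches the bottom. Each of these leaks then recirculates at the far end,
where it is amplified by a factor of about $a=\sqrt{\alpha_2/\alpha_3}$. Since
the total flows are prescribed, a change in one leak must be offset by a change
in the other. In the limit that we study, the linearized equations reduce to
\[
  (2+1/a)\,dP=a\,dQ,\qquad (2+1/a)\,dQ=a\,dP .
\]
This is a positive feedback loop whose gain exceeds one when $a>1+\sqrt2$. We
take $a=3$.

The example has neither reboiler nor condenser. Both can be added, with small
positive boil-up and reflux, without losing the three steady states (see
the end of \ref{app:four}). Together with Theorem~\ref{thm:three}, it gives a
complete answer in terms of the number of components.

\begin{cor}
\label{cor:iff}
Every column with $c$ components and constant relative volatilities has a
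unique steady state if and only if $c\le3$. The same equivalence holds within
the class of adiabatic columns.
\end{cor}

\subsection{Two Feeds and Close-Boiling Mixtures}

If the flows may be prescribed freely, a group of stages can act as one stage
with much larger relative volatilities. Extreme mixtures then become
unnecessary.

\begin{thm}
\label{thm:two}
Let $\alpha_1>\alpha_2>\alpha_3>\alpha_4>0$ satisfy
\begin{equation}
\label{eq:gap}
  \frac{\alpha_2}{\alpha_3}<
  \min\left\{\frac{\alpha_1}{\alpha_2},\frac{\alpha_3}{\alpha_4}\right\}.
\end{equation}
Then there is a column for this mixture, fed only on its bottom and top stages,
that has at least three steady states. The same is true of all columns with
nearby data $(\alpha,f,L)$.
\end{thm}

For example, \eqref{eq:gap} holds for $\alpha=(t^5,t^3,t^2,1)$ with any $t>1$.
So no bound on the spread of the volatilities can restore uniqueness under
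Assumption~\ref{as:flow}.

\section{Conclusion}
\label{sec:con}

For ideal columns with prescribed molar flows, the classical uniqueness theorem
for two components extends to three under a mild ordering condition, and it
fails for four. Multiple steady states can therefore arise from the staged
material balances alone, without azeotropes, energy balances or interlinked
columns.

Several questions are not answered here. Our examples use widely different flow
rates, and we do not claim that they describe practical operating conditions.
They have either a feed on every stage, or two feeds together with intermediate
heating and cooling. They do not decide uniqueness for four or more components
when there is a single feed, or when the flows are constant between two feeds.
We have not treated ternary mixtures that violate Assumption~\ref{as:order}, and
we do not know whether \eqref{eq:gap} is needed. Finally, our results count
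steady states and say nothing about their dynamic stability.

\appendix
\renewcommand{\thethm}{\Alph{section}.\arabic{thm}}

\section{Proofs from Section \ref{sec:three}}
\label{app:three}

\begin{proof}[Proof of Lemma~\ref{lem:stage}]
Let $T$ and $T'$ be the bubble points of $x$ and $x'$, and put
$\kappa_i=K_{k,i}(T')$. Then
\[
  \eta_i=\kappa_i\xi_i+e_i,\qquad
  e_i=\bigl(K_{k,i}(T')-K_{k,i}(T)\bigr)x_i .
\]
All the $K_{k,i}$ are increasing, so either $e\ge0$ or $e\le0$ componentwise.
Since $\xi,\eta\in H$,
\[
  \sum_i e_i=-\sum_i\kappa_i\xi_i
  =(\kappa_3-\kappa_1)\xi_1+(\kappa_3-\kappa_2)\xi_2 .
\]
If $\xi\in\cP$, the right side is nonnegative. Hence $e\ge0$ and
$\eta_i\ge\kappa_i\xi_i$ for $i=1,2$. If $\xi\in-\cP$, the same argument gives
$\eta_i\le\kappa_i\xi_i$ for $i=1,2$. These inequalities prove (i), and they
prove (ii) when $\xi\in\pm\cP$. The remaining case of (ii) is $\xi\in\cM$.
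There $e\ge0$ gives $\eta_1>0$, and $e\le0$ gives $\eta_2<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
\emph{Existence.} Let $R_k(x)$ be the right side of \eqref{eq:bal} minus its
left side. The components of $R_k$ sum to zero by Assumption~\ref{as:flow}.
Since the $K_{k,i}$ are bounded, there is $B>0$ such that
$R_{k,i}(x)\ge-Bx_{k,i}$ for all $k$, $i$ and $x\in\Delta^n$. Thus
$x\mapsto x+R(x)/B$ maps $\Delta^n$ continuously into itself, and Brouwer's
theorem gives a steady state.

\emph{Reductions.} Reverse the order of the stages, exchange $(x,L,U)$ with
$(y,V,W)$, and replace $K_{k,i}(T)$ by $1/K_{k,i}(-T)$. This preserves
Assumptions~\ref{as:flow} and \ref{as:ideal} and the steady state equations,
and it exchanges the two alternatives in Assumption~\ref{as:order}. So we may
assume that one component is always the most volatile. If $c<3$, we add copies
of this component with zero feed; every steady state extends to the larger
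mixture by zeros. Hence we may assume that $c=3$ and that
Lemma~\ref{lem:stage} applies on every stage.

\emph{Uniqueness.} Let $x$ and $x'$ be steady states, and put
$\xi_k=x_k'-x_k$ and $\eta_k=y_k'-y_k$. For $0\le k\le n$ define
\[
  \zeta_k=L_{k+1}\xi_{k+1},\qquad
  \pi_k=L_1\xi_1+\sum_{j=1}^k(U_j\xi_j+W_j\eta_j),
\]
with $\zeta_n=0$. Subtracting the two copies of \eqref{eq:bal} and summing over
the first $k$ stages gives
\begin{equation}
\label{eq:sweep}
  \zeta_k=\pi_k+V_k\eta_k,\qquad \pi_k=\pi_{k-1}+U_k\xi_k+W_k\eta_k,
  \qquad 1\le k\le n .
\end{equation}
If $\xi_1=0$, then $\eta_1=0$, and \eqref{eq:sweep} shows inductively that
$\xi_k=0$ for all $k$. Suppose that $\xi_1\ne0$. After exchanging $x$ and $x'$
if necessary, $\xi_1\in\cP\cup\cM$. We claim that for every $k=0,\dots,n$ one
of the following holds:
\begin{enumerate}
\item[(a)] $\pi_k\in\cP$ and $\zeta_k\in\cP$;
\item[(b)] $\pi_k\in-\cP$ and $\zeta_k\in-\cP$;
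\item[(c)] $\pi_k\in\cM$, and $\zeta_{k,1}>0$ or $\zeta_{k,2}<0$.
\end{enumerate}
Each alternative implies $\zeta_k\ne0$, so the claim contradicts $\zeta_n=0$.

The claim holds for $k=0$ because $\pi_0=\zeta_0=L_1\xi_1$. Suppose that it
holds for $k-1$, and recall that $\xi_k$ is a positive multiple of
$\zeta_{k-1}$. In case (a), Lemma~\ref{lem:stage}(i) gives
$\xi_k,\eta_k\in\cP$, so (a) holds for $k$ by \eqref{eq:sweep}. Case (b) is the
same with the signs reversed. In case (c), Lemma~\ref{lem:stage}(ii) leaves two
possibilities.

Suppose first that $\xi_{k,1}>0$ and $\eta_{k,1}>0$. Then $\pi_{k,1}>0$ and
$\zeta_{k,1}>0$ by \eqref{eq:sweep}. If $\pi_{k,2}<0$, then (c) holds.
Otherwise $\pi_k\in\cP$. Since $\pi_{k-1,2}<0$, we must then have
$\xi_{k,2}>0$ or $\eta_{k,2}>0$, so $\xi_k\in\cP$ or $\eta_k\in\cP$. In either
case $\eta_k\in\cP$ by Lemma~\ref{lem:stage}(i). Hence $\zeta_k\in\cP$, and (a)
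holds.

Suppose next that $\xi_{k,2}<0$ and $\eta_{k,2}<0$. Then $\pi_{k,2}<0$ and
$\zeta_{k,2}<0$. If $\pi_{k,1}>0$, then (c) holds. Otherwise $\pi_k\in-\cP$.
Since $\pi_{k-1,1}>0$, we must then have $\xi_{k,1}<0$ or $\eta_{k,1}<0$. As
before, $\eta_k\in-\cP$. Hence $\zeta_k\in-\cP$, and (b) holds.
\end{proof}

\section{Proofs from Section \ref{sec:four}}
\label{app:four}

We first reduce multiplicity to the sign of a determinant. We then reduce that
determinant to one of size $4\times4$, and finally choose the parameters.

\subsection*{Reduction to a determinant}

Fix the volatilities and the feeds, with $F_1>0$. For $\sigma\in\R^n$ put
$\tau_k=e^{\sigma_k}$, and consider for each component the linear system
\begin{equation}
\label{eq:lin}
  l_{k,i}+v_{k,i}=l_{k+1,i}+v_{k-1,i}+f_{k,i},\qquad
  l_{k,i}=\frac{\tau_k}{\alpha_i}v_{k,i},\qquad 1\le k\le n,
\end{equation}
where $l_{n+1,i}=v_{0,i}=0$. Choose $u_0,\dots,u_n>0$ with
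$u_k/u_{k-1}=\tau_k$. We think of $u_m$ as attached to the \emph{cut} $m$
between stages $m$ and $m+1$, which is crossed by the flows $v_m$ and
$l_{m+1}$.

\begin{lemma}
\label{lem:green}
System \eqref{eq:lin} has a unique solution. Omitting the index $i$, put
$\rho_m=u_m\alpha^{-m}$ and $Z=\sum_{m=0}^n\rho_m$. Then $v_k=w_k/\rho_k$ and
$l_k=w_k/\rho_{k-1}$, where
\begin{equation}
\label{eq:green}
  w_k=\frac1Z\sum_{j=1}^nf_j
  \Bigl(\sum_{m<\min\{k,j\}}\rho_m\Bigr)
  \Bigl(\sum_{m\ge\max\{k,j\}}\rho_m\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
The second equation in \eqref{eq:lin} says that $\rho_kv_k=\rho_{k-1}l_k$. Call
this number $w_k$, and set $w_0=w_{n+1}=0$. The first equation becomes
\[
  \frac{w_k-w_{k-1}}{\rho_{k-1}}+\frac{w_k-w_{k+1}}{\rho_k}=f_k .
\]
The matrix of this system is positive definite, and substitution shows that
\eqref{eq:green} solves it.
\end{proof}

Only the ratios of the $\rho_m$ matter. The formulas also have a \emph{mirror
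symmetry}: reversing the order of the stages and of the $\rho_m$ exchanges
$v_m$ with $l_{n-m+1}$.

Define the smooth map $\Lambda:\R^n\to\R^n$ by
$\Lambda_k(\sigma)=\sum_il_{k,i}$. Call $L\in\R^n$ \emph{admissible} if all the
$L_k$, and all the $V_k$ given by \eqref{eq:V}, are positive. This is an open
condition. If $L=\Lambda(\sigma)$, summing \eqref{eq:lin} shows that
$\sum_iv_{k,i}=V_k$. Hence $L$ is admissible, by \eqref{eq:green}.

\begin{lemma}
\label{lem:degree}
If $\det D\Lambda(\sigma^*)<0$, then there are admissible $L$ arbitrarily close
to $\Lambda(\sigma^*)$ for which the column has at least three steady states.
They correspond to solutions of $\Lambda(\sigma)=L$ at which $D\Lambda$ is
invertible, and they persist under small changes of $(\alpha,f,L)$.
\end{lemma}

\begin{proof}
Let $L$ be admissible. If $\Lambda(\sigma)=L$, then $x_{k,i}=l_{k,i}/L_k$ and
$y_{k,i}=v_{k,i}/V_k$ are compositions that satisfy \eqref{eq:bal} and
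\eqref{eq:crv}, and
\begin{equation}
\label{eq:tau}
  \tau_k=\frac{L_k}{V_k}\sum_i\alpha_ix_{k,i}.
\end{equation}
Thus each solution gives a steady state, and by \eqref{eq:tau} different
solutions give different steady states.

We compute the Brouwer degree of $\Lambda$ at $L$. Recall that on a bounded
open set the degree is invariant under homotopies that avoid $L$ on the
boundary, and that at a regular value it is the sum of the signs of the
Jacobian determinant over the solutions \citep[Chapter~1]{deimling1985}. Let
$\Lambda^t$ be the map obtained with the volatilities $\alpha_i^t$, for
$0\le t\le1$. By \eqref{eq:tau}, the solutions of $\Lambda^t(\sigma)=L$ are
bounded uniformly in $t$. So $\Lambda$ and $\Lambda^0$ have the same degree on
a large ball.

At $t=0$ all volatilities equal one, and the total flows $\sum_il_{k,i}$ and
$\sum_iv_{k,i}$ solve \eqref{eq:lin} with feeds $F_k$. It follows that
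$\Lambda^0$ is a bijection onto the admissible set, with smooth inverse
$\sigma_k=\log(L_k/V_k)$. In particular $\det D\Lambda^0$ never vanishes. To
find its sign, note that the total vapor flows solve
\[
  (1+\tau_k)V_k=\tau_{k+1}V_{k+1}+V_{k-1}+F_k ,
\]
where the first term on the right is absent for $k=n$. They extend smoothly to
$\tau=0$, where $V_k=F_1+\dots+F_k>0$. Since $\Lambda^0_k=\tau_kV_k$, the
Jacobian with respect to $\tau$ at $\tau=0$ is diagonal with positive entries.
Hence $\det D\Lambda^0>0$ everywhere, and the degree is $1$.

By the inverse function theorem, every $L$ near $\Lambda(\sigma^*)$ has a
preimage at which the determinant is negative. By Sard's theorem we can choose
such an $L$ to be a regular value. The signs sum to $1$, so there are at least
two more preimages. Persistence follows from the implicit function theorem.
\end{proof}

From now on $c=4$. For each cut $k=0,\dots,n$ put
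\[
  C_k(u)=v_{k,3}+v_{k,4}+l_{k+1,1}+l_{k+1,2}.
\]
Summing the balances of components 3 and 4 over the stages above cut $k$ gives
\begin{equation}
\label{eq:LC}
  \Lambda_{k+1}=C_k-C_n+\sum_{j>k}(f_{j,3}+f_{j,4}),\qquad 0\le k\le n,
\end{equation}
where $\Lambda_{n+1}=0$. Let $h_m=\log u_m$ and $\mathbf 1=(1,\dots,1)$. The
$C_k$ are homogeneous of degree zero in $u$, so the matrix
$(-\partial C_k/\partial h_m)$ annihilates $\mathbf 1$ and induces a linear map
of the quotient $\R^{n+1}/\R\mathbf 1$ to itself. Let $\cD(u)$ be the
determinant of this map. It can be computed in any linear coordinates on the
quotient, provided that the same ones are used for $h$ and for $C$. Use the
coordinates $(z_k-z_n)_{k<n}$. The map from $\sigma$ to the numbers
$-(h_k-h_n)=\sigma_{k+1}+\dots+\sigma_n$ has determinant one, so \eqref{eq:LC}
gives
\begin{equation}
\label{eq:detD}
  \det D\Lambda=\cD .
\end{equation}

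\subsection*{Removing cuts}

The next lemma shows that a cut with very small $u_m$ can be ignored.

\begin{lemma}
\label{lem:well}
Let $S\subset\{0,\dots,n\}$, and let $u^*$ have $u^*_m>0$ for $m\in S$ and
$u^*_m=0$ otherwise. Let $C_0,\dots,C_n$ be homogeneous of degree zero. Suppose
that each $\Gamma_k=u_kC_k$ extends smoothly to a neighborhood of $u^*$, and
that $\Gamma_k(u^*)>0$ for $k\notin S$. Let $C^S$ consist of the functions
$C_k$, $k\in S$, with $u_m=0$ for $m\notin S$, and let $\cD^S$ be its
determinant, defined in the same way as $\cD$. If $\cD^S(u^*)<0$, then
$\cD(u)<0$ when $u_m=u_m^*$ for $m\in S$ and $u_m=\delta$ for $m\notin S$, with
$\delta>0$ sufficiently small.
\end{lemma}

\begin{proof}
Fix $j\in S$. Then $\cD$ is the determinant of the matrix with entries
\[
  -u_m\frac{\partial}{\partial u_m}
  \left(\frac{\Gamma_k}{u_k}-\frac{\Gamma_j}{u_j}\right),\qquad k,m\ne j .
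\]
Multiply the rows with $k\notin S$ by $\delta$ and let $\delta\to0$. All entries
converge. In a column with $m\notin S$, the diagonal entry tends to
$\Gamma_m(u^*)$ and the other entries tend to zero. The block with $k,m\in S$
tends to the matrix that defines $\cD^S$. The limit is therefore block
triangular, with determinant
$\cD^S(u^*)\prod_{m\notin S}\Gamma_m(u^*)<0$.
\end{proof}

By \eqref{eq:green}, our functions $C_k$ satisfy the smoothness and positivity
hypotheses whenever $0,n\in S$. Indeed, $Z>0$ at $u^*$, and for $1\le k\le n$
each product of sums in \eqref{eq:green} contains the term $\rho_0\rho_n$.

\subsection*{The five remaining cuts}

Multiplying all volatilities by one constant does not change \eqref{eq:crv}, so
we may assume that $\alpha_2=\beta>1$ and $\alpha_3=1/\beta$. Given positive
integers $p$ and $N$, take
\[
  n=2p+2N,\qquad S=\{0,\ p,\ p+N,\ p+2N,\ n\}.
\]
In formulas for $C^S$ we relabel these five cuts as $0,\dots,4$, and we write
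$\mathbf e_0,\dots,\mathbf e_4$ for the unit vectors of $\R^5$. For
$0<\epsilon<1$, parametrize $u$ on $S$ by
\[
  (rP\epsilon,\ P\epsilon,\ 1,\ Q\epsilon,\ sQ\epsilon).
\]
The base point $u^*$ is $r=P=Q=s=1$. For a component of volatility $\alpha$,
the five nonzero weights $\rho_m$ are proportional to
\begin{equation}
\label{eq:weights}
  \bigl(rP\epsilon\alpha^{N+p},\ P\epsilon\alpha^{N},\ 1,\
  Q\epsilon\alpha^{-N},\ sQ\epsilon\alpha^{-N-p}\bigr).
\end{equation}
The mirror symmetry replaces $\alpha$ by $1/\alpha$ and exchanges $(r,P)$ with
$(s,Q)$.

Below, $O(\cdot)$ and $o(\cdot)$ bound a function together with its first
derivatives in $(r,P,Q,s)$ near the base point. The implied constants may
depend on $p$ and on the volatilities, but not on $N$, on $\epsilon$, or on the
parameter $X$ introduced later.

Put
\[
  a=\beta^p,\qquad b=\epsilon\beta^{-N},\qquad b'=\epsilon\beta^N,
\]
and suppose that $b'$ is small. Feed component 3 only to stage 1 and component
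2 only to stage $n$, each at rate $a/b$. For component 3 the weights are
$(rPb/a,\,Pb,\,1,\,Qb',\,sQb'a)$, so $Z=1+O(b')$ and $(a/b)\rho_0=rP$. By
\eqref{eq:green}, its vapor flows across the five cuts are $v_0=0$ and
\[
  v_1=\frac rb-\frac{r^2P}{aZ},\quad
  v_2=\frac{rP(1+\rho_3+\rho_4)}{Z},\quad
  v_3=\frac{rP(1+sa)}{Z},\quad
  v_4=\frac{rP}{Z}.
\]
The liquid flows of component 2 are the mirror image of these. Together, the
two components contribute $E+O(b')$ to $C^S$, where
\begin{equation}
\label{eq:E}
  E=\frac{r\mathbf e_1+s\mathbf e_3}{b}
  +rP\Bigl(0,-\frac ra,1,1+sa,1\Bigr)
  +sQ\Bigl(1,1+ra,1,-\frac sa,0\Bigr).
\end{equation}
In both constructions, components 1 and 4 will contribute a large multiple of
\begin{equation}
\label{eq:A}
  A_{\lambda,\mu}=\frac{\mathbf e_0+rs\,\mathbf e_3}{1-\mu+\mu r}
  +\frac{\mathbf e_4+rs\,\mathbf e_1}{1-\lambda+\lambda s}
\end{equation}
for suitable $\lambda,\mu\in(0,1]$.

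\begin{lemma}
\label{lem:core}
Fix $a$, $\lambda$ and $\mu$. Suppose that along a sequence of parameter values
\[
  C^S=XA_{\lambda,\mu}+E+o(1),\qquad X\to\infty,\qquad Xb\to\infty .
\]
Then $X^{-2}\cD^S(u^*)\to d(a,\lambda,\mu)$, where
\[
  d(a,\lambda,\mu)=\det
  \begin{pmatrix}
    -1-\mu & 1/a    & -a     & \lambda-1\\
    1      & -1-1/a & a      & 1-\lambda\\
    1-\mu  & a      & -1-1/a & 1\\
    \mu-1  & -a     & 1/a    & -1-\lambda
  \end{pmatrix}.
\]
Moreover, $d(a,1,1)=(2+1/a)^2-a^2$, and $a^{-2}d(a,\lambda,\mu)\to-1$ as
$(a,\lambda,\mu)\to(\infty,1,1)$.
\end{lemma}

\begin{proof}
Use the coordinates $(z_0-z_1,\ z_1-z_2,\ z_3-z_2,\ z_4-z_3)$ on
$\R^5/\R\mathbf 1$. The coordinates of $h$ are
$(\log r,\log P,\log Q,\log s)$, up to additive constants. By \eqref{eq:E} and
\eqref{eq:A}, at the base point
\begin{align*}
  X^{-1}\partial_{\log r}C^S&\to(-\mu,\ 1,\ 0,\ 1-\mu,\ 0),\\
  \partial_{\log P}C^S&\to(0,\ -1/a,\ 1,\ 1+a,\ 1),\\
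  \partial_{\log Q}C^S&\to(1,\ 1+a,\ 1,\ -1/a,\ 0),\\
  X^{-1}\partial_{\log s}C^S&\to(0,\ 1-\lambda,\ 0,\ 1,\ -\lambda).
\end{align*}
In the chosen coordinates these vectors are the four columns of the displayed
matrix. The minus sign in the definition of $\cD^S$ has no effect, since the
dimension is even. This proves the first assertion.

For $\lambda=\mu=1$, add half of the first row to the second and half of the
fourth row to the third. Expanding along the first and last columns gives
\[
  d(a,1,1)=4\det
  \begin{pmatrix}-1-\frac1{2a}&\frac a2\\[2pt] \frac a2&-1-\frac1{2a}\end{pmatrix}
  =(2+1/a)^2-a^2 .
\]
Finally, dividing the two middle columns by $a$ shows that $a^{-2}d$ is a
polynomial in $(1/a,\lambda,\mu)$. By the last formula, its value at $(0,1,1)$
is $-1$.
\end{proof}

\subsection*{Choice of parameters}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
Take $\beta=3$, $p=1$ and $N=2$, so that $n=6$, $S=\{0,1,3,5,6\}$ and $a=3$.
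Feed components 2 and 3 as above. For $X,G>0$, feed each of components 1 and 4
at rate $G$ to every stage. In addition, feed component 1 to stage 1 and
component 4 to stage 6, each at rate $X\Theta$.

We first let $\Theta\to\infty$, with $X$ and $G$ fixed and $u$ in a compact
subset of $(0,\infty)^7$. For component 4 we have $\rho_m=u_m\Theta^m$. By
\eqref{eq:green}, a unit feed to stage $j$ produces
\[
  v_k=\Bigl(\sum_{m<\min\{k,j\}}\frac{u_m}{u_k}\Theta^{m-k}\Bigr)\,
  \frac{\sum_{m\ge\max\{k,j\}}u_m\Theta^{m-6}}{\sum_{m=0}^6u_m\Theta^{m-6}} .
\]
This is a smooth function of $(u,1/\Theta)$ that vanishes at $1/\Theta=0$. For
$j=6$ and $k\ge1$, the product $\Theta v_k$ is also smooth, with value
$u_{k-1}/u_k$ at $1/\Theta=0$. Component 1 is the mirror image. Hence $C_k$
converges, with its first derivatives, to
\[
  C_k^\infty=X\,\frac{u_{k-1}+u_{k+1}}{u_k}+v_{k,3}+l_{k+1,2},
  \qquad u_{-1}=u_7=0 .
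\]
The limit does not depend on $G$, and it satisfies the smoothness and
positivity hypotheses of Lemma~\ref{lem:well}. When $u_2=u_4=0$, its first term
restricted to $S$ is
\[
  X(1/r,\ r,\ 0,\ s,\ 1/s)=XA_{1,1}.
\]
Thus $(C^\infty)^S=XA_{1,1}+E+O(\epsilon)$.

We now fix the parameters in order. First put $X=\epsilon^{-2}$. Since
$b=\epsilon/9$, Lemma~\ref{lem:core} applies as $\epsilon\to0$, and
$d(3,1,1)=-32/9$. Fix $\epsilon$ so small that the determinant of
$(C^\infty)^S$ is negative at $u^*$. Second, use Lemma~\ref{lem:well} to fix
$u\in(0,\infty)^7$ at which the determinant of $C^\infty$ is negative. Third,
fix $G>\max_k|C_k^\infty(u)-C_{k-1}^\infty(u)|$. Then for all large $\Theta$,
\[
  \cD(u)<0\qquad\text{and}\qquad |C_k(u)-C_{k-1}(u)|<G\quad(1\le k\le6).
\]
Let $\sigma^*$ correspond to $u$. For $L=\Lambda(\sigma^*)$, equations
\eqref{eq:LC} and \eqref{eq:V} give
\begin{align*}
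  L_k-L_{k+1}&=f_{k,3}+f_{k,4}+C_{k-1}-C_k>0,\\
  V_k-V_{k-1}&=f_{k,1}+f_{k,2}+C_k-C_{k-1}>0 .
\end{align*}
These two numbers sum to $F_k$, so \eqref{eq:adia} holds with $0<q_k<1$. The
strict inequalities remain true for nearby data. The theorem now follows from
\eqref{eq:detD} and Lemma~\ref{lem:degree}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
For $c\le3$, apply Theorem~\ref{thm:three}. For $c=4$, apply
Theorem~\ref{thm:six}. For $c>4$, add components of any volatilities with zero
feed to that example. This does not change $\Lambda$. By the implicit function
theorem, the three solutions persist when the new components are given small
positive feeds, and the column remains adiabatic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
With our normalization, \eqref{eq:gap} says that
$\omega=\min\{\alpha_1,1/\alpha_4\}$ exceeds $\beta^3$. We can therefore choose
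$\gamma$ and $\chi$ with
\[
  \beta<\gamma,\qquad \gamma\beta<\chi<\omega/\gamma .
\]
Put $\lambda=1/(1+\alpha_4^{p})$ and $\mu=1/(1+\alpha_1^{-p})$. As $p\to\infty$
we have $(a,\lambda,\mu)\to(\infty,1,1)$. By Lemma~\ref{lem:core} we can fix
$p$ so that $d(a,\lambda,\mu)<0$. Now let $N\to\infty$, with
\[
  \epsilon=\gamma^{-N},\qquad X=\chi^N .
\]
Then $b'=(\beta/\gamma)^N\to0$ and $Xb=(\chi/(\gamma\beta))^N\to\infty$.

Feed components 2 and 3 as above. Feed component 4 only to stage $n$, at rate
$X(1+\alpha_4^{-p})$, and component 1 only to stage 1, at rate
$X(1+\alpha_1^p)$.

Consider component 4, and write $g=\alpha_4^{-p}$ and
$B=\epsilon\alpha_4^{-N}$. Then $X/B\le(\chi\gamma/\omega)^N\to0$, and in
particular $B\to\infty$. By \eqref{eq:weights}, the weights satisfy
\[
  \frac{\rho_0}{\rho_1}=\frac rg,\quad
  \rho_1=\frac{P\epsilon^2}{B},\quad
  \rho_2=1,\quad \rho_3=QB,\quad \rho_4=sQBg .
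\]
Hence $\rho_4/Z=sg/(1+sg)+O(1/B)$. By \eqref{eq:green},
\[
  v_k=X(1+g)\,\frac{\rho_4}{Z}\sum_{m<k}\frac{\rho_m}{\rho_k}.
\]
So $v_0=0$, both $v_2$ and $v_3$ are $O(X/B)$, and
\[
  v_1=X\,\frac{rs(1+g)}{1+sg}+O(X/B),\qquad
  v_4=X\,\frac{1+g}{1+sg}+O(X/B).
\]
Since $(1+sg)/(1+g)=1-\lambda+\lambda s$, component 4 contributes $X$ times the
second term of \eqref{eq:A}, up to $o(1)$. The mirror computation, with
$\alpha_1$ in place of $1/\alpha_4$, shows that component 1 contributes $X$
times the first term, up to $o(1)$.

Thus $C^S=XA_{\lambda,\mu}+E+o(1)$, and Lemma~\ref{lem:core} gives
$\cD^S(u^*)<0$ for large $N$. Fix such an $N$. Lemma~\ref{lem:well} gives a
point $u$ with $\cD(u)<0$, and \eqref{eq:detD} and Lemma~\ref{lem:degree}
complete the proof.
\end{proof}

We close by justifying the remark on reboilers and condensers. In the column of
Theorem~\ref{thm:six}, increase all $L_k$ and $V_k$ by $\nu>0$. Add a total
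condenser that returns liquid at rate $\nu$, and a reboiler that returns vapor
at rate $\nu$. All components are present on every stage, so for small $\nu$
the implicit function theorem makes the reboiler composition a smooth function
of $x_1$ and $\nu$, with values in $\Delta$. The six original stages then
receive feeds $\tilde f=f+\nu\,\phi(\sigma,\tilde f,\nu)$, where $\phi$ is
smooth. Take this equation together with
$\Lambda(\sigma;\tilde f)=L+\nu\mathbf 1$. At $\nu=0$, the Jacobian of the
combined system in $(\sigma,\tilde f)$ is block triangular with diagonal blocks
$D\Lambda$ and the identity. It is invertible at each of the three solutions,
so all three persist for small $\nu$.

\end{document}
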